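\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Recovering braids from symplectic fake quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhmedov, Park, and Yeung associated to a four-strand braid $\beta_k$ and a gluing $\psi_m$ a symplectic four-manifold $Z_{k,m}$ with the rational cohomology of $S^2\times S^2$. We prove that all the $Z_{k,m}$ are pairwise homotopy inequivalent and that none is complex. More generally, for every fixed surface gluing, the fundamental group of the sum determines the spherical class of the braid up to conjugacy, reflection, and inversion. If the gluing may vary, a given group occurs for at most two values of $k$, and any two values are realized by a single manifold. The same methods give infinitely many homotopy types of aspherical, noncomplex symplectic four-manifolds with the integral cohomology ring of $S^2\times S^2$.
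\end{abstract}

\maketitle

\section{Introduction}

Akhmedov~\cite{A1} obtained symplectic four-manifolds with the rational cohomology ring of $S^2\times S^2$ as sums of ruled surfaces along multisections. Their first homology was computed by Akhmedov and Yeung; see~\cite{A2}. Akhmedov, Park, and Yeung~\cite{APY} then asked whether the sum detects a change of braid that leaves the covering of the base unchanged. They showed that it sometimes does. We show that, in their setting, it always does.

Let $\beta\in B_4$ have permutation $(1\,2\,3\,4)$; \emph{all four-strand braids in this paper have this permutation}. Let $a,b,c,d$ be standard generators of $\pi_1(\Sigma_2)$. Moving four points of a disk in $S^2$ by $\beta$ along $a$, and keeping them fixed along $b,c,d$, gives a multisection $F_\beta\subset\Sigma_2\times S^2$. As coverings of $\Sigma_2$, all the $F_\beta$ are identified with one genus-five surface $F$. In the same way, the half-twist in $B_2$ gives a genus-five surface $F_{3,2}\subset\Sigma_3\times S^2$.

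Give both surfaces \emph{adapted} normal framings. This means that pushed-off loops are homologous in the exterior to loops in a constant section outside the disk. For an orientation-preserving diffeomorphism $\psi:F\to F_{3,2}$ and a normal twist $\theta:F\to S^1$, let $Z(\beta,\psi,\theta)$ be the symplectic sum with boundary gluing
\[
(x,\zeta)\longmapsto(\psi(x),\theta(x)\overline\zeta).
\]
We omit $\theta$ when $\theta\equiv1$. The manifolds of \cite[Theorem~1.1]{APY} are
\[
Z_{k,m}=Z(\beta_k,\psi_m),\qquad \beta_k=\sigma_1^{2k+1}\sigma_2\sigma_3,\qquad k,m\geq1,
\]
for explicit gluings $\psi_m$ with $H_1(Z_{k,m};\Z)\cong(\Z/2)^2\oplus\Z/(4m)$. A count of epimorphisms onto $S_3$ in \cite{APY} separates the case $3\mid k$ from the case $3\nmid k$. This gives two homeomorphism types for each $m$. Complex structures are excluded there for $m$ beyond an unspecified threshold.

Let $\Mod^\pm(S^2,p)$ be the extended mapping class group of the sphere with $p$ marked points. Call two braids \emph{equivalent} if they generate conjugate cyclic subgroups of $\Mod^\pm(S^2,4)$. The terms \emph{pseudo-Anosov} and \emph{infinite order} also refer to this group. On the double cover of $S^2$ branched at the four points, $\beta_k$ acts by $\pm\left(\begin{smallmatrix}-2k&1\\-1&0\end{smallmatrix}\right)$ \cite[Section~3]{APY}. Thus the $\beta_k$ have infinite order, are pairwise inequivalent, and are pseudo-Anosov for $k\geq2$.

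\begin{theorem}\label{thm:main}
Fix any surface gluing $\psi$, and let $\beta,\beta'$ be four-strand braids.
\begin{enumerate}
\item[(a)] If $\pi_1(Z(\beta,\psi))\cong\pi_1(Z(\beta',\psi))$, then $\beta$ and $\beta'$ are equivalent. If one of the braids is pseudo-Anosov, this remains true with arbitrary normal twists in the two sums.
\item[(b)] The groups $\pi_1(Z(\beta_k,\psi))$, $k\geq1$, have pairwise nonisomorphic profinite completions.
\item[(c)] If $\beta$ has infinite order, then no finite cover of $Z(\beta,\psi,\theta)$ has a K\"ahler fundamental group or is homotopy equivalent to a compact complex surface.
\end{enumerate}
In particular, $Z_{k,m}$ and $Z_{k',m'}$ are homotopy equivalent only if $(k,m)=(k',m')$, and no $Z_{k,m}$ admits a complex structure.
\end{theorem}

One might expect the group to determine the braid even when the gluing is unknown. This is false, but for pseudo-Anosov braids the ambiguity is at most twofold.

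\begin{theorem}\label{thm:two}
\begin{enumerate}
\item[(a)] For any four-strand braids $\beta,\beta'$, there is a closed four-manifold with $b_1=0$ that is diffeomorphic both to a sum $Z(\beta,\psi,\theta)$ and to a sum $Z(\beta',\psi',\theta')$.
\item[(b)] Suppose that three such sums have isomorphic fundamental groups and that at least two of the three braids are pseudo-Anosov. Then two of the three braids are equivalent.
\end{enumerate}
Thus a group is isomorphic to some $\pi_1(Z(\beta_k,\psi,\theta))$ for at most two values of $k$, and every pair of values occurs.
\end{theorem}

The fundamental groups of these sums surject onto $\Z/4*\Z/2$, so their first homology never vanishes. Our last result removes this restriction by using different pieces.

\begin{theorem}\label{thm:integral}
Let $\mathcal A$ be a finite abelian group generated by at most eight elements. There are infinitely many pairwise homotopy inequivalent closed, aspherical, minimal symplectic four-manifolds with first homology $\mathcal A$ and the intersection form of $S^2\times S^2$. No finite cover of any of them has a K\"ahler fundamental group or is homotopy equivalent to a compact complex surface. For $\mathcal A=0$ they have the integral cohomology ring of $S^2\times S^2$.
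\end{theorem}

The main step is to recognize the meridian of the multisection from its centralizer, which is the product of a surface group with $\Z$. Theorem~\ref{thm:rigidity} shows that, for pseudo-Anosov monodromy, two decompositions of one group either have the same pieces or have meridians with commuting normal closures. This result and the criterion for complex structures in Theorem~\ref{thm:complex} apply to multisections of higher degree, in either sphere bundle. Section~\ref{sec:fixed} treats a fixed gluing, Section~\ref{sec:two} realizes the second alternative, and Section~\ref{sec:integral} proves Theorem~\ref{thm:integral}. We do not decide whether normal twists can be allowed in Theorem~\ref{thm:main}(a) when neither braid is pseudo-Anosov, or whether the bound eight in Theorem~\ref{thm:integral} is needed.

Recognizing pieces from their boundary subgroups is a familiar strategy for graph manifolds; compare Frigerio, Lafont, and Sisto~\cite{FLS}, where the boundaries are tori. The second alternative is modeled on the groups acting on products of trees studied by Burger and Mozes~\cite{BM} and Wise~\cite{Wise}. Our obstruction to complex structures is an application of the theorem of Gromov and Schoen~\cite{GS}.

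Symplectic manifolds with the integral cohomology of $S^2\times S^2$ were constructed by Akhmedov~\cite{A0} and by Fintushel, Park, and Stern~\cite{FPS}. Baykur~\cite{Baykur}, following Edmonds~\cite{Edmonds}, proved that the latter examples are aspherical. The infinite families in his theorem vary the multiplicity of a torus surgery, and only one member of each is constructed as a symplectic manifold. The manifolds in Theorem~\ref{thm:integral} are variants of the symplectic example of \cite{FPS}, and we use Baykur's decomposition and asphericity argument. What we add is a group invariant that takes infinitely many values on them, together with the K\"ahler obstruction.

\section{Exteriors and the tree of a sum}\label{sec:tree}

A \emph{surface group} is the fundamental group of a closed orientable surface of genus at least two. In such a group, nontrivial elements have cyclic centralizers, subgroups of infinite index are free, and nontrivial finitely generated normal subgroups have finite index.

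Let $Q$ be a compact orientable surface with $\chi(Q)<0$. The \emph{peripheral} subgroups of $\pi_1(Q)$ are the conjugates of the groups of its boundary circles. An element is \emph{nonperipheral} if it is nontrivial and lies in none of them. A \emph{multicurve} is a nonempty system of disjoint, pairwise nonisotopic, nonperipheral simple closed curves. All actions on trees are without inversions. We use four standard facts.

\begin{enumerate}
\item[(S1)] Suppose $\pi_1(Q)$ acts on a tree with no fixed vertex, with cyclic or trivial edge stabilizers, and so that each peripheral subgroup fixes a vertex. Then the minimal invariant subtree is a subdivision of the tree dual to a multicurve in $Q$ \cite[Theorem~III.2.6]{MS}; see also \cite[Section~5]{GL}.
\item[(S2)] Suppose $Q$ and $Q'$ have nonempty boundary and negative Euler characteristic. An injection $\pi_1(Q')\to\pi_1(Q)$ taking peripheral subgroups into peripheral subgroups is induced by a finite covering \cite[Theorem~13.1]{Hempel}.
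\item[(S3)] An isomorphism between the groups of two such surfaces, closed or not, that preserves the peripheral subgroups is induced by a homeomorphism, unique up to isotopy \cite[Chapter~8]{FM}.
\item[(S4)] An automorphism of $\pi_1(Q)$ in a pseudo-Anosov class fixes no nonperipheral element. Every nonabelian subgroup contains a nonperipheral element, so no such subgroup is fixed pointwise.
\end{enumerate}

For $i=1,2$, consider an oriented sphere bundle over $\Sigma_{g_i}$, $g_i\geq2$, and a connected, unbranched, square-zero multisection $F_i$ of degree $p_i$. Its exterior $M_i$ is a bundle whose fiber $P_{p_i}$ is a sphere with $p_i$ holes. The image of $\Pi_i=\pi_1(\Sigma_{g_i})$ in $\Mod(S^2,p_i)$ is the \emph{monodromy group}. A \emph{ruled sum} is any normal connected sum $Z=M_1\cup M_2$ with $p_1\geq3$ and $p_2\geq2$. We call $Z$ \emph{pseudo-Anosov} if, whenever $p_i\geq3$, the monodromy group of $F_i$ contains a pseudo-Anosov class. Every ruled sum has
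\[
e(Z)=\sum_i(2g_i-2)(p_i-2)>0,\qquad \sigma(Z)=0.
\]

By \cite[Proposition~2.9]{APY}, $Z$ is aspherical and its group is an amalgam
\[
\Gamma=\Gamma_1*_C\Gamma_2,\qquad \Gamma_i=\pi_1(M_i),\qquad C\cong\gen\mu\times S,
\]
where $\mu$ is the meridian and $S=\pi_1(F_1)$. Let $T$ be the Bass--Serre tree. The stabilizer of a vertex $v$ is an extension
\[
1\longrightarrow N_v\longrightarrow\Gamma_v\longrightarrow\Pi_v\longrightarrow1
\]
of a base group by a fiber group. The stabilizer $C_\ep$ of an edge $\ep$ has center $\gen{\mu_\ep}$, with $\mu_\ep$ conjugate to $\mu$.

Call $v$ \emph{thick} if the corresponding multisection has degree at least three, and \emph{thin} otherwise. The edges at $v$ correspond to the boundary components of the universal cover of the fiber. At a thick vertex, $\ep\mapsto\gen{\mu_\ep}$ is therefore a bijection from these edges to the peripheral subgroups of $N_v$. A thin vertex has two edges, both with the same stabilizer $C_\ep$. In that case $N_v=\gen{\mu_\ep}$, and the elements of $\Gamma_v\setminus C_\ep$ invert $\mu_\ep$.

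Let $\cN$ be the normal closure of $\mu$ in $\Gamma$, and let $\cK$ be the kernel of the action on $T$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\cN\cap\Gamma_v=N_v$ and $\cN\cap C_\ep=\gen{\mu_\ep}$.
\item[(b)] If $\ep\neq\eta$ meet at a thick vertex $v$, then $C_\ep\cap C_\eta$ meets $\cN$ trivially and hence embeds in $\Pi_v$. This group is free if $Z$ is pseudo-Anosov.
\item[(c)] A nonperipheral element of $N_v$ fixes only the vertex $v$. For $n\ne0$, the centralizer of $\mu_\ep^n$ in $\Gamma$ is $C_\ep$.
\item[(d)] $\cK$ is the centralizer of $\cN$. It meets $\cN$ trivially and embeds in $S=C/\gen\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibers are planar, so their groups are generated by meridians. Hence
\begin{equation}\label{eq:Lambda}
\Gamma/\cN=\Lambda:=\Pi_1*_S\Pi_2,
\end{equation}
and (a) follows because the factors embed in this amalgam.

Distinct peripheral subgroups of $N_v$ meet trivially, which gives the first assertion of (b). The group $C_\ep\cap C_\eta$ centralizes the nonabelian group $\gen{\mu_\ep,\mu_\eta}$. By (S4), its image in $\Pi_v$ contains no element with pseudo-Anosov monodromy. If $Z$ is pseudo-Anosov, this image has infinite index and is free.

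The first assertion of (c) follows from (a). By (b), the fixed tree of $\mu_\ep^n$ is $\ep$ if both ends of $\ep$ are thick, and is the star of the thin end $v$ otherwise. The centralizer preserves this tree. It therefore lies in $C_\ep$ in the first case. In the second case it lies in $\Gamma_v$, and again in $C_\ep$ because the other elements of $\Gamma_v$ invert $\mu_\ep$.

By (c), the centralizer of $\cN$ is $\bigcap_\ep C_\ep=\cK$. The rest of (d) follows from (b).
\end{proof}

\section{Isomorphisms between the groups of two sums}\label{sec:rigidity}

We first locate the subgroups of $\Gamma$ that could be the edge group of another decomposition. In the next two lemmas, $H=\gen z\times S'$ is a subgroup of $\Gamma$, where $z\ne1$ and $S'$ is a surface group. We identify $S'$ with $H/\gen z$, so that $S'$ acts on the fixed tree of $z$ when that tree is nonempty. Subscripts denote stabilizers.

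\begin{lemma}\label{lem:vertical}
Let $Z$ be any ruled sum. If $z$ fixes a vertex and $z\notin\cN$, then $z\in\cK$. As an $S'$-tree, $T$ is then a subdivision of the tree dual to a multicurve. For each thick $v$, the group $H\cap N_v$ maps isomorphically onto a normal subgroup of finite index in $S'_v$.
\end{lemma}

\begin{proof}
Let $v$ be fixed by $z$. The image of $z$ in $\Pi_v$ is nontrivial and centralizes the image of $H_v$, so the latter is infinite cyclic. Consequently $H\cap N_v$ maps isomorphically onto a normal subgroup of finite index in $S'_v$. For the same reason, if $z$ fixes $\ep$, then $H\cap\gen{\mu_\ep}$ has finite index in $S'_\ep$.

Thus $S'$ acts on the fixed tree of $z$ with virtually free vertex stabilizers and cyclic or trivial edge stabilizers. In particular, it fixes no vertex. By (S1), its minimal subtree $U$ is a subdivision of the tree dual to a multicurve. It remains to prove $U=T$.

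Let $v\in U$ be thick. At least two edges of $U$ meet at $v$, and their stabilizers in $S'$ are infinite. So $H\cap N_v$ meets two distinct peripheral subgroups nontrivially and is nonabelian. Hence $S'_v$ is the group of a complementary component of the multicurve, and $H\cap N_v$ is the group of a finite cover $Q'$ of that component. The peripheral subgroups of $\pi_1(Q')$ are the groups $H\cap\gen{\mu_\ep}$, where $\ep$ runs over the edges of $U$ at $v$.

By (S2), the inclusion $H\cap N_v\subset N_v$ is induced by a finite covering of the fiber by $Q'$. Every peripheral subgroup of $N_v$ therefore contains one of $\pi_1(Q')$. In other words, every edge of $T$ at $v$ lies in $U$. The same is true at thin vertices of $U$, since $U$ has no leaves. Thus $U=T$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $Z$ is pseudo-Anosov, then either $z\in\cK$ or $z$ is a power of some $\mu_\ep$.
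\end{lemma}

\begin{proof}
Suppose $z$ fixes no vertex. Then $H$ acts by translations on the axis of $z$. The kernel of this action projects isomorphically onto a finite-index subgroup of $S'$, so it is a surface group. It fixes two edges at a thick vertex, contrary to Lemma~\ref{lem:basic}(b).

So $z$ fixes a vertex $v$. By Lemma~\ref{lem:vertical}, we need only exclude the case in which $v$ is thick and $z$ is a nonperipheral element of $N_v$. Then $H\subset\Gamma_v$ by Lemma~\ref{lem:basic}(c), and $H\cap N_v$ is cyclic. By (S4), the image of $H$ in $\Pi_v$ has infinite index, so it is free. Hence $H$ has cohomological dimension at most two. This is impossible for $\Z\times S'$.
\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $Z$ be a pseudo-Anosov ruled sum and $Z'$ any ruled sum. Suppose their fundamental groups are identified by an isomorphism, and use primes for the objects attached to $Z'$. Then one of the following holds.
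\begin{enumerate}
\item[(i)] The pairs $(\Gamma_v,N_v)$ with $v$ thick are the same for the two sums, and so are the peripheral subgroups of each $N_v$. In particular, corresponding multisections have the same degree $p$, and their monodromy groups are conjugate in $\Mod^\pm(S^2,p)$.
\item[(ii)] The subgroups $\cN$ and $\cN'$ commute.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:dichotomy} with $H=C'$ and $z=\mu'$. If $\mu'\in\cK$, then $\cN'\subset\cK$ and (ii) holds. Otherwise $\mu'=\mu_\ep^n$ for some $\ep$ and $n\neq0$. Taking centralizers gives $C'=C_\ep$, and taking centers gives $n=\pm1$. The two sums thus have the same meridian subgroups, and $\cN=\cN'$.

Let $v'$ be a thick vertex of $T'$. The group $N'_{v'}\subset\cN$ acts on $T$. Its peripheral subgroups fix edges, and its edge stabilizers lie in meridian subgroups. If it fixed no vertex, (S1) would give a nonperipheral element of $N'_{v'}$ lying in a meridian subgroup. That element would fix an edge of $T'$, contrary to Lemma~\ref{lem:basic}(c).

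Hence $N'_{v'}\subset\cN\cap\Gamma_v=N_v$ for some $v$, which must be thick. The same argument with the sums exchanged gives $N_v\subset N'_{w'}$ for some $w'$. Since $N'_{v'}$ fixes only $v'$, we have $w'=v'$ and $N'_{v'}=N_v$. By symmetry, every thick $v$ arises in this way.

By Lemma~\ref{lem:basic}(c), $\Gamma_v$ is the normalizer of $N_v$, and an element of $N_v$ is peripheral exactly when it lies in a meridian subgroup. These descriptions are the same for both sums. The monodromy group is the image of $\Gamma_v$ in $\Out(N_v)$, so (S3) completes the proof of (i).
\end{proof}

\section{Complex structures on the sums}\label{sec:complex}

We use the theorem of Gromov and Schoen~\cite{GS} in the following form; see~\cite{Py}. Suppose that the fundamental group of a compact K\"ahler manifold $Y$ acts minimally, with no fixed end, on a tree that is neither a point nor a line. Then there is a holomorphic map with connected fibers from $Y$ onto a hyperbolic orbifold curve $\mathcal O$ such that the kernel of $\pi_1(Y)\to\pi_1^{\rm orb}(\mathcal O)$ acts trivially on the tree. This kernel is the image of the group of a smooth fiber, so it is finitely generated~\cite{Catanese}.

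\begin{lemma}\label{lem:kahler}
Let $\Gamma=\Gamma_1*_C\Gamma_2$ be a nontrivial amalgam whose tree is not a line, where $C=\gen\mu\times S$ and $S$ is a surface group. Suppose that the kernel $\cK$ of the action on the tree projects injectively to $S$. If a finite-index subgroup $\Gamma^0$ is K\"ahler, then it has a normal subgroup $L\subset\cK$ such that $\Gamma^0/L$ is a cocompact Fuchsian group and the image of $L$ has finite index in $S$.
\end{lemma}

\begin{proof}
The action of $\Gamma$ is minimal and has no fixed end. The same holds for $\Gamma^0$, since its hyperbolic elements have the same axes as those of $\Gamma$. Let $L\subset\cK$ be the finitely generated kernel given by the theorem above. It is nontrivial, since $\Gamma^0$ contains $\Z^2$ and a Fuchsian group does not. Its image in $S$ is normal in the image of $\Gamma^0\cap C$, which has finite index in $S$. Hence the image of $L$ has finite index.
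\end{proof}

\begin{theorem}\label{thm:complex}
Let $Z$ be a ruled sum.
\begin{enumerate}
\item[(a)] If one of its monodromy groups is infinite, then no finite cover of $Z$ has a K\"ahler fundamental group or is homotopy equivalent to a compact complex surface.
\item[(b)] In general, some finite cover of $Z$ is homotopy equivalent to a compact complex surface if and only if $\pi_1(Z)$ is virtually a product of two surface groups.
\end{enumerate}
\end{theorem}

\begin{proof}
A compact complex surface $Y$ homotopy equivalent to a finite cover of $Z$ has $c_1^2=2e+3\sigma>0$. It is therefore projective \cite[Chapter~IV, Section~6]{BHPV}, and its group is K\"ahler.

If a finite-index subgroup of $\Gamma$ is K\"ahler, Lemmas~\ref{lem:basic}(d) and~\ref{lem:kahler} show that $\cK$ has finite-index image in each $\Pi_v$. Since $\cK$ centralizes $N_v$, both monodromy groups are finite. This proves (a).

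For (b), suppose $Y$ exists. The group $L$ of Lemma~\ref{lem:kahler} is a surface group. After passing to a finite cover, $\pi_1(Y)/L$ is also a surface group. An aspherical compact complex surface whose group is an extension of one surface group by another admits a holomorphic submersion to a curve inducing that extension~\cite{Kotschick}. Such a submersion has positive signature unless it is a holomorphic fiber bundle \cite[Sections~III.18 and~V.14]{BHPV}. As $\sigma(Y)=0$, its monodromy is finite, so a finite cover of $Y$ is a product. The converse follows from asphericity.
\end{proof}

\begin{remark}
Part (a) also applies to the twisted and hybrid sums of \cite[Section~6]{APY} for every $k\geq2$ and every gluing, since their monodromy groups contain $\beta_{k-1}$. The exceptional case in (b) does occur: the identity doubles of cyclic exteriors are finite quotients of products of surfaces~\cite{AAY}.
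\end{remark}

\section{Recovering the braid for a fixed gluing}\label{sec:fixed}

We return to the sums $Z(\beta,\psi,\theta)$ and fix $\psi$. The amalgam $\Lambda$ in \eqref{eq:Lambda} depends only on the two coverings and on $\psi$, so it is independent of $\beta$ and $\theta$. Both coverings are regular. Hence $S=\pi_1(F)$ is normal in $\Lambda$, and
\[
\Lambda/S=\gen{a\mid a^4}*\gen{\alpha\mid\alpha^2},
\]
where $\alpha$ is the generator of $\pi_1(\Sigma_3)$ that carries the half-twist. In particular, $\Lambda$ acts on $F$ by mapping classes.

\subsection{Pseudo-Anosov braids}

\begin{proposition}\label{prop:pA}
Suppose that $\beta$ is pseudo-Anosov and that $Z=Z(\beta,\psi,\theta)$ and $Z'=Z(\beta',\psi,\theta')$ have isomorphic fundamental groups. Then $\beta$ and $\beta'$ are equivalent.
\end{proposition}

\begin{proof}
Identify both groups with $\Gamma$. By Theorem~\ref{thm:rigidity}, we may assume that $\cN$ and $\cN'$ commute. We show that in this case both braids can be read from the action of $\Lambda$ on $F$.

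There are two epimorphisms $\pi,\pi':\Gamma\to\Lambda$, with kernels $\cN,\cN'$, such that $\pi(C)=S=\pi'(C')$. Since $\cN'\subset\cK$, the group $\Lambda$ acts on $T$ through $\pi'$. Apply Lemma~\ref{lem:vertical} to $H=C'$ and $z=\mu'$. It shows that the $S$-tree $T$ is a subdivision of the tree dual to a multicurve $\cC\subset F$. The thick vertices are the vertices of the dual tree. Since $\Lambda$ is transitive on the edges of $T$, it preserves $\cC$ and is transitive on its components. For thick $v$ we have $N_v\subset\cN\subset C'$. Hence $\pi'$ maps $N_v$ isomorphically onto a normal subgroup of finite index in $S_v$.

Lemma~\ref{lem:vertical} has no hypothesis on monodromy, so we may exchange the two sums. Thus $\Lambda$ acts on $T'$ through $\pi$, we obtain a second $\Lambda$-invariant multicurve $\cC'\subset F$, and $\pi$ embeds $N'_{v'}$ with finite index in $S_{v'}$ for thick $v'$.

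We claim that $S_v=\pi'(N_v)$. The group $\pi'(\Gamma_v)$ acts on $\pi'(N_v)\cong N_v$ with outer image $\gen\beta\cong\Z$. The outer image of its subgroup $S_v$ is finite, hence trivial. The centralizer of $\pi'(N_v)$ in $S$ is trivial, and the claim follows. Therefore each component $Q$ of $F$ cut along $\cC$ is a four-holed sphere. Its stabilizer in $\Lambda$ acts on it through a conjugate of $\gen\beta$. Here the peripheral subgroups of $N_v$ and of $\pi_1(Q)$ correspond because both are the stabilizers of the edges at $v$.

In particular, each $Q$ is preserved by an element of $\Lambda$ that is pseudo-Anosov on $Q$. A power of this element fixes each curve of $\cC'$. So no curve of $\cC'$ crosses $\partial Q$ essentially or is a nonperipheral curve in $Q$. It follows that $\cC'\subset\cC$, and transitivity gives $\cC'=\cC$.

We can now choose thick vertices with $S_v=S_{v'}$. This group is free of rank three, as is its finite-index subgroup $\pi(N'_{v'})$. Hence
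\[
\pi'(N_v)=S_v=S_{v'}=\pi(N'_{v'}),
\]
and the peripheral subgroups agree. The normalizer of this group in $\Lambda$ is the stabilizer $\pi'(\Gamma_v)$ of $v$, and it is also the stabilizer $\pi(\Gamma'_{v'})$ of $v'$. Its outer image is $\gen\beta$ in the first description and $\gen{\beta'}$ in the second. By (S3), the braids are equivalent.
\end{proof}

\subsection{Twisted homology}

We now take $\theta\equiv1$. Let $a,b,c,d,\alpha$ also denote the lifts of these generators to the constant sections. In adapted framings, the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:H1}
H_1(Z;\Z)=H_1(\Lambda;\Z)\oplus\Z/2,
\end{equation}
where $\mu$ generates the second summand and loops in the constant sections lie in the first \cite[Section~4.1]{APY}. This identifies the characters of $\Gamma$ for all $\beta$.

Let $A\in\mathrm{SL}(2,\Z)$ be the action of a lift of $\beta$ on the first homology of the torus double covering $(S^2,4)$. It is defined up to sign. Put $R=\Z[i,\frac12]$ and
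\[
K(\zeta)=\coker\bigl(\zeta A-I:R^2\to R^2\bigr),\qquad \zeta^4=1.
\]
Note that $\zeta-1$ is a unit of $R$ when $\zeta\neq1$.

\begin{proposition}\label{prop:twisted}
For fixed $\psi$, the profinite completion of $\pi_1(Z(\beta,\psi))$ determines the abelian group $K(i)$ and the unordered pair of abelian groups $\{K(1),K(-1)\}$.
\end{proposition}

\begin{proof}
For a nontrivial character $\kappa:\Gamma\to\{\pm1,\pm i\}$, let $h(\kappa)$ be the abelian group $H_1(\Gamma;R_\kappa)$. Complex conjugation gives $h(\overline\kappa)\cong h(\kappa)$. As a finitely generated $\Z[\frac12]$-module, $h(\kappa)$ is determined by its reductions modulo odd integers $n$. Since $H_0(\Gamma;R_\kappa)=0$, these are the groups $H_1(\Gamma;R_\kappa/n)$. They depend only on the profinite completion and on $\kappa$. The relation $\alpha\mu\alpha^{-1}=\mu^{-1}$ gives $\kappa(\mu)=\pm1$.

\smallskip
\noindent\emph{Case $1$: $\kappa(\mu)=-1$.}
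The group $\gen\mu$ has no homology with coefficients in $R_\kappa$, and it is normal in $C$ and in $\Gamma_2$. These two groups therefore have no twisted homology either, and $h(\kappa)=H_1(\Gamma_1;R_\kappa)$.

For the fiber $P_4$, the twisted $H_0$ vanishes. The twisted $H_1$ is the anti-invariant homology of the four-holed torus covering $P_4$, which is $H_1(T^2;R)=R^2$. Thus $h(\kappa)$ is the module of coinvariants of $\pi_1(\Sigma_2)$ on $R^2$. Here $a$ acts by $\kappa(a)A$, for one choice of the sign of $A$, and $b,c,d$ act by the scalars $\kappa(b),\kappa(c),\kappa(d)$. So $h(\kappa)=0$ unless these three scalars equal $1$, in which case $h(\kappa)=K(\kappa(a))$.

The three scalars equal $1$ exactly when the restriction of $\kappa$ to the first summand of \eqref{eq:H1} factors through $\Lambda/S$. For each value of $\kappa(a)$ there are exactly two such characters, given by $\kappa(\alpha)=\pm1$.

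\smallskip
\noindent\emph{Case $2$: $\kappa(\mu)=1$.}
By the five-term exact sequence, $h(\kappa)\to H_1(\Lambda;R_\kappa)$ is onto, and its kernel is generated over $R$ by the class of $\mu$. This class is annihilated by $\kappa(s)-1$ for every $s\in C$, and by $\kappa(\alpha)+1$. If $\kappa$ is trivial on $\Gamma_1$, it is also annihilated by $4$, because $4\mu=0$ in $H_1(M_1;\Z)$. Hence $h(\kappa)=H_1(\Lambda;R_\kappa)$, which is independent of $\beta$, unless
\[
\kappa|_C=1,\qquad\kappa(\alpha)=-1,\qquad\kappa(a)\in\{-1,\pm i\}.
\]
The exceptions are one character of order two and one conjugate pair of order four.

\smallskip
Work now in the free abelian group on isomorphism classes of abelian groups. Sum the classes $[h(\kappa)]$ over all characters of order two, and separately over all conjugate pairs of characters of order four. Both sums are profinite invariants. They have the form
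\[
\Xi_2+[Y_2]+2[K(1)]+2[K(-1)],\qquad \Xi_4+[Y_4]+2[K(i)],
\]
where $\Xi_2,\Xi_4$ depend only on $\psi$, and $Y_2,Y_4$ come from the exceptional characters. Subtracting $\Xi_2,\Xi_4$ and reducing modulo two recovers $[Y_2]$ and $[Y_4]$. The remaining terms are then determined.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
(a) By Proposition~\ref{prop:pA}, we may assume that neither braid is pseudo-Anosov. The group $\Mod^\pm(S^2,4)$ consists of the affine maps $x\mapsto Ax+w$ of the torus, modulo $\pm I$, with $A\in\mathrm{GL}(2,\Z)$ and $2w=0$; see \cite[Section~2.2.5]{FM}. Such a map permutes the four branch points cyclically exactly when $A$ has order two modulo $2$ and $(A+I)w\neq0$. For given $A$, the two possible values of $w$ give maps conjugate by a translation. The class of the braid therefore depends only on the conjugacy class of $\pm A$ in $\mathrm{GL}(2,\Z)$.

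Our matrices have determinant one and even trace of absolute value at most two. Trace zero gives a single class, with $K(1)=K(-1)=0$. Otherwise $\pm A$ is conjugate to $\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ for an odd $j>0$, and
\[
\{K(1),K(-1)\}=\{R\oplus R/jR,\ 0\}.
\]
Since $|R/jR|=j^2$, Proposition~\ref{prop:twisted} distinguishes all these classes.

(b) Write $o(n)$ for the odd part of a positive integer $n$. For $\beta_k$ we have $\det(\zeta A-I)=\zeta^2\pm2k\zeta+1$. Thus one of $K(\pm1)$ is infinite exactly when $k=1$. For $k\geq2$,
\[
|K(i)|=o(k)^2,\qquad |K(1)|\,|K(-1)|=o(k^2-1)^2.
\]
If $2\le k<l$ and $o(k)=o(l)$, then $l$ is even, so $o(l^2-1)=l^2-1>o(k^2-1)$. The invariants of Proposition~\ref{prop:twisted} therefore determine $k$.

Part (c) follows from Theorem~\ref{thm:complex}(a). For the last assertion, $|H_1(Z_{k,m};\Z)|=16m$ determines $m$, and then (b) determines $k$.
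\end{proof}

\section{One manifold from two braids}\label{sec:two}

We glue the faces of $P_4\times P_4$ so that either factor can serve as the fiber of an exterior.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:two}}]
(a) Put $P=P_4$. Label its boundary circles $\partial_j$, $j\in\Z/4$, and give each an oriented coordinate in $\mathbb R/\Z$ and a collar. Represent $\beta,\beta'$ by diffeomorphisms $f,g$ of $P$ that take $\partial_j$ to $\partial_{j+1}$ and preserve the collar coordinates. Let $r$ be the involution $(j,t)\mapsto(1-j,-t)$ of $\partial P$, so that $P/r\cong\Sigma_2$. Define involutions of $\partial P\times P$ and $P\times\partial P$ by
\[
I(x,y)=\bigl(rx,\,g^{(-1)^i}y\bigr)\quad(x\in\partial_i),\qquad
J(x,y)=\bigl(f^{-(-1)^j}x,\,ry\bigr)\quad(y\in\partial_j).
\]
On the sixteen corner tori, both $IJ$ and $JI$ are given by
\[
(i,s;\,j,t)\longmapsto\bigl(1-i+(-1)^j,\,-s;\ 1-j-(-1)^i,\,-t\bigr).
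\]
The index $i$ is fixed only if $i,j$ have opposite parity, and $j$ is fixed only if they have the same parity. Neither $I$ nor $J$ preserves a corner torus. So $I$ and $J$ generate a group of order four that permutes the corner tori freely. The quotient $W$ of $P\times P$ by $I$ and $J$ is therefore a closed smooth four-manifold.

Perform the identification $J$ first. The result is a $P$-bundle over $P/r$. It is pulled back from the mapping torus of $f$ by a map $P/r\to S^1$ that is onto on fundamental groups. The mapping class group of $\Sigma_2$ is transitive on primitive cohomology classes, so this bundle is the exterior of $F_\beta$. Its boundary is $F\times S^1$, where $F=(\Z/4\times P)/J$ and $s$ is the meridian coordinate.

On this boundary $I$ induces $(u,s)\mapsto(\tau u,-s)$, where $\tau$ is an orientation-preserving involution of $F$. It is free, since it preserves none of the four copies of $P$ and none of the eight circles between them. Performing the identification $I$ is the same as attaching
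\[
\bigl(F\times S^1\times[-1,1]\bigr)\big/\,(u,s,w)\sim(\tau u,-s,-w)
\]
along $F\times S^1\times\{1\}$. This is an annulus bundle over $F/\tau\cong\Sigma_3$. Its holonomy is the half-turn exchanging the two ends, which represents the half-twist in $B_2$. All connected double covers of $\Sigma_3$ are equivalent under diffeomorphisms of the base, so the bundle is the exterior of $F_{3,2}$. The attachment matches meridians; the reflection $s\mapsto -s$ of this piece lets us choose their relative orientation. Hence $W\cong Z(\beta,\psi,\theta)$ for some $\psi,\theta$. Performing $I$ first gives $W\cong Z(\beta',\psi',\theta')$ in the same way.

It remains to compute $H_1(W;\Q)$. The boundary circles of each factor $P$ are meridians in one of the two descriptions. So $H_1(P\times P;\Q)$ maps to zero. The group $H_1(W;\Q)$ is thus generated by the classes $u_i,v_j$ of loops that leave $P\times P$ once, through $\partial_i\times P$ and $P\times\partial_j$ respectively. The face pairings and the corners give
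\[
u_{1-i}=-u_i,\qquad v_{1-j}=-v_j,\qquad u_i+v_{j+(-1)^i}=v_j+u_{i-(-1)^j}.
\]
Taking $(i,j)=(0,0),(0,2),(0,1),(2,1)$, we obtain
\[
u_0+u_2=2v_0=2v_2,\qquad -(v_0+v_2)=2u_0=2u_2.
\]
All generators vanish, so $b_1(W)=0$.

(b) Identify the three groups. Theorem~\ref{thm:rigidity} applies to each pair of sums. If no two braids are equivalent, then $\cN,\cN',\cN''$ commute pairwise. Then $\cN'$ and $\cN''$ are commuting nonabelian subgroups of $\cK$. This is impossible, because $\cK$ embeds in a surface group.
\end{proof}

\section{Infinite families with prescribed integral homology}\label{sec:integral}

\subsection{The manifolds}

Cut two genus-two surfaces into one-holed tori,
\[
\Sigma=R_0\cup R_2,\qquad\Sigma'=R_1\cup R_3,
\]
with indices in $\Z/4$. Up to the order of factors, $\Sigma\times\Sigma'$ is the union of the four blocks $R_i\times R_{i+1}$. For each $i$, choose a nonseparating simple closed curve $w_i$ in the interior of $R_i$. Choose also an area-preserving diffeomorphism $\phi_i$ of $R_i$, equal to the identity near the boundary, whose matrix $A_i$ on $H_1(R_i;\Z)$ has trace greater than two. Thus $\phi_i$ is in a pseudo-Anosov class.

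Cut the $i$th block along $R_i\times w_{i+1}$ and reglue by $\phi_i\times\mathrm{id}$. The block becomes an $R_i$-bundle over $R_{i+1}$, with unchanged boundary. Let $X$ be the resulting closed manifold. The regluings preserve the product symplectic form, so $X$ is symplectic, and $e(X)=4$.

Take the basepoint in the corner torus $\partial R_0\times\partial R_1$. Put $G_i=\pi_1(R_i)$, with boundary element $\delta_i$, and write
\[
\gen\mu=\gen{\delta_0}=\gen{\delta_2},\qquad\gen\nu=\gen{\delta_1}=\gen{\delta_3}.
\]
Let $n_i:G_i\to\Z$ be intersection with $w_i$. The $i$th block has group $V_i=G_i\rtimes G_{i+1}$, where $y\in G_{i+1}$ acts by $\phi_i^{\,n_{i+1}(y)}$. The face between blocks $i-1$ and $i$ has group $E_i=G_i\times\gen{\delta_{i+1}}$. By van Kampen's theorem,
\begin{equation}\label{eq:H1X}
H_1(X;\Z)=\bigoplus_{i}\coker(A_i-I).
\end{equation}
This group is finite, so $b_2(X)=2$. The copies of $\Sigma$ and $\Sigma'$ through the basepoint survive in $X$, have square zero, and meet once. Hence $X$ has the intersection form of $S^2\times S^2$.

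Asphericity follows as in \cite[Section~2]{Baykur}. The groups $E_i$ and $E_{i+1}$ embed in $V_i$ and meet there in $\gen{\mu,\nu}\cong\Z^2$. The union of blocks $i-1$ and $i$ is therefore aspherical, with group $\Gamma_i=V_{i-1}*_{E_i}V_i$. Its boundary group $E_{i-1}*_{\Z^2}E_{i+1}$ embeds in $\Gamma_i$, since reduced words remain reduced. Thus $X$ is aspherical, hence minimal, and
\[
\Gamma:=\pi_1(X)=\Gamma_0*_C\Gamma_2=\Gamma_1*_{C'}\Gamma_3,
\]
where $C=\gen\mu\times\pi_1(\Sigma')$ and $C'=\gen\nu\times\pi_1(\Sigma)$. Let $T,T'$ be the trees of these two splittings. As before, $\gen{\mu_\ep}$ and $\gen{\nu_{\ep'}}$ denote the centers of their edge stabilizers.

The lifted blocks, faces, and corners of $\widetilde X$ are the vertices, edges, and squares of a simply connected square complex. A lifted block is $\widetilde R_i\times\widetilde R_{i+1}$, so every vertex link is a complete bipartite graph. A simply connected square complex with such links is the product of the two trees dual to its two families of hyperplanes \cite{BM,Wise}. Here it is $T\times T'$. Its cell stabilizers are the conjugates of the $V_i$, the $E_i$, and $\gen{\mu,\nu}$.

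In particular, $T$ is the tree of the amalgam $\Gamma_1=V_0*_{E_1}V_1$. Also $T'$ is the tree of $C=E_1*_{\Z^2}E_3$, which is the tree dual to the curve $\nu\subset\Sigma'$. Hence every conjugate of $\mu$ acts trivially on $T'$. Cyclically shifting the indices gives the corresponding statements with the roles of the trees exchanged. We use this symmetry freely.

\subsection{An invariant of the fundamental group}

\begin{lemma}\label{lem:adjacent}
If $\ep\neq\eta$ are adjacent edges of $T$, then $C_\ep\cap C_\eta$ maps injectively onto a subgroup of infinite index in the surface group $C_\ep/\gen{\mu_\ep}$. Consequently, for $n\ne0$, the only edge of $T$ fixed by $\mu_\ep^n$ is $\ep$, and the centralizer of $\mu_\ep^n$ is $C_\ep$.
\end{lemma}

\begin{proof}
We may assume that $C_\ep=C$ and that the common vertex has stabilizer $\Gamma_0$. The edges at this vertex are indexed by $V_0/E_1=G_0/\gen\mu$. So $\gen\mu$ and $\gen{\mu_\eta}$ are distinct peripheral subgroups of $G_0$, and $C\cap C_\eta$ centralizes both. It therefore contains no nontrivial power of $\mu$. Choose $y\in G_1$ with $n_1(y)=1$. For $n\ne0$, each element $\mu^jy^n$ acts on $G_0$ in a pseudo-Anosov class, so it does not lie in $C_\eta$ by (S4). Hence the image has infinite index.
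\end{proof}

\begin{lemma}\label{lem:centers}
If $H=\gen z\times S'\subset\Gamma$, with $z\neq1$ and $S'$ a surface group, then $z$ is conjugate to a power of $\mu$ or of $\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:adjacent}, the stabilizer of two adjacent edges in either tree is free. As in Lemma~\ref{lem:dichotomy}, it follows that $z$ fixes a vertex in each tree. The $V_i$ have cohomological dimension two, so $H$ does not fix a vertex in both. Say it fixes none in $T$, and let $U\subset T$ be its minimal subtree. Then $z$ fixes $U$ pointwise.

Suppose $z$ fixes an edge $\ep'$ of $T'$, and let $\ep,\eta$ be distinct adjacent edges of $U$. Then $z=\mu_\ep^j\nu_{\ep'}^l$ for some $j,l$. Both $z$ and $\nu_{\ep'}$ fix $\eta$, so $j=0$, as required.

Otherwise $z$ fixes exactly one vertex of $T'$. We derive a contradiction. We may assume $H\subset\Gamma_1=V_0*_{E_1}V_1$. Since $z$ fixes no edge of $T'$, it is not conjugate to a power of $\mu$ or $\nu$. Its centralizer in any conjugate of $E_1=G_1\times\gen\mu$ containing it is therefore $\Z^2$. So $S'=H/\gen z$ acts on $U$ with cyclic or trivial edge stabilizers. By (S1), $U$ is a subdivision of the tree dual to a multicurve.

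After conjugating in $\Gamma_1$, we may assume that $U$ contains the vertex $v$ whose stabilizer in $\Gamma_1$ is $V_1$. The stabilizers in $V_1$ of the edges at $v$ are the preimages of the peripheral subgroups of $G_2=V_1/G_1$. As $z$ fixes two such edges, it lies in $G_1$, where it is nonperipheral. The group $H\cap G_1$ is cyclic and contains $z$, so it equals $\gen z$.

Thus $S'_v$ embeds in $G_2$. The stabilizers of the edges of $U$ at $v$ are infinite and map into distinct peripheral subgroups. Hence $S'_v$ is nonabelian, so it is the group of a complementary component of the multicurve. By (S2), its image in $G_2$ has finite index. Some element of $H$ therefore acts on $G_1$ in the outer class of a nonzero power of $\phi_1$. This element commutes with $z$, contrary to (S4).
\end{proof}

\begin{proposition}\label{prop:invariant}
The integer $\max_i|w_i\cdot A_iw_i|$ depends only on the isomorphism type of $\pi_1(X)$.
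\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:adjacent} and~\ref{lem:centers}, the conjugates of $\gen\mu$ and $\gen\nu$ are exactly the maximal subgroups among those of the form $\gen z$ in Lemma~\ref{lem:centers}. They form two conjugacy classes, indexed by the edges of $T$ and of $T'$. An isomorphism between two of our groups thus gives equivariant bijections of edge sets, possibly exchanging the two trees.

The isomorphism also respects centralizers. It therefore induces an isomorphism of the surface groups $C/\gen\mu$ that matches the images of the subgroups $\gen{\nu_{\ep'}}$. By (S3), this comes from a homeomorphism matching the separating curves. So the bijection on the edges of $T'$ comes from an isomorphism of trees, and the same holds for $T$. It now suffices to read the numbers $|w_i\cdot A_iw_i|$ from the inclusions
\[
V_{i-1}\supset E_i\subset V_i
\]
of an edge stabilizer of $T\times T'$ in its two vertex stabilizers.

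The abelianization of $E_i$ modulo its center is the lattice $H_1(R_i;\Z)$. The largest normal subgroup of $V_i$ contained in $E_i$ is $G_i$. Its abelianization maps isomorphically onto this lattice, and $V_i$ acts on it through $\gen{A_i}$.

The largest normal subgroup of $V_{i-1}$ contained in $E_i=\gen{\delta_{i-1}}\times G_i$ contains $\ker n_i$. It centralizes every peripheral subgroup of $G_{i-1}$, so $n_i$ vanishes on it by (S4). Its image in the lattice is therefore $\Z[w_i]$.

The ranks of these two images distinguish the two vertex groups. We thus recover $A_i^{\pm1}$ and $\pm[w_i]$, and hence $|w_i\cdot A_iw_i|=|w_i\cdot A_i^{-1}w_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:integral}}]
Write $\mathcal A=\bigoplus_{i\in\Z/4}(\Z/r_i\oplus\Z/s_i)$ with $r_i,s_i\geq1$, and take
\[
A_i=\begin{pmatrix}1&r_i\\ s_i&1+r_is_i\end{pmatrix}.
\]
This matrix has determinant one and trace at least three, and $\coker(A_i-I)=\Z/r_i\oplus\Z/s_i$. By \eqref{eq:H1X}, $H_1(X;\Z)=\mathcal A$ for every choice of the curves. Fix $w_1,w_2,w_3$, and let $w_0$ have class $(n,1)$ with $n\geq1$. Then
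\[
|w_0\cdot A_0w_0|=s_0n^2+r_0s_0n-r_0,
\]
which increases strictly with $n$. By Proposition~\ref{prop:invariant}, the fundamental groups are pairwise nonisomorphic for all large $n$.

By Lemma~\ref{lem:adjacent}, the kernel of the action on $T$ embeds in $C/\gen\mu$ with infinite index. Lemma~\ref{lem:kahler} shows that no finite-index subgroup of $\Gamma$ is K\"ahler. Finally, a compact complex surface homotopy equivalent to a finite cover of $X$ would have $c_1^2=2e>0$. It would be projective, and its group would be K\"ahler.
\end{proof}

\end{document}
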